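\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{\sc A short proof of bifurcation from the essential spectrum for semilinear elliptic problems in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract:}
We give one short proof of the two theorems of Badiale and Pomponio on solutions of a semilinear elliptic equation in $\R^N$ that bifurcate from the bottom of the spectrum of $-\Delta$. A quadratic penalty removes the degeneracy due to translations, and it vanishes at the critical point that we find. The proof uses no Lyapunov--Schmidt projections, no asymptotic expansions and no distinction of cases.

\section{Introduction and Main Results}

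The Laplacian on $\R^N$ has no eigenvalues, yet small solutions of a nonlinear equation may branch off from the edge of its spectrum. For early work on this phenomenon see Stuart \cite{S} and Magnus \cite{M}. When the coefficient of the nonlinearity lies above its limit at infinity, such solutions can be found by minimization or by the mountain pass theorem, see \cite{ZZ}, \cite{ZZZ}. Ambrosetti and Badiale \cite{AB} used a perturbation method that needs no such inequality, in dimension one. Badiale and Pomponio \cite{BP} extended it to every dimension and allowed a critical term; see also \cite{B}. Our purpose is to give a simpler proof of the main results of \cite{BP}.

The problem is
\begin{equation}\label{eq:main}
\left\{
\begin{array}{l}
-\Delta\psi-\lambda\psi=a(x)|\psi|^{p-1}\psi+b(x)|\psi|^{q-1}\psi\quad\mbox{in }\R^N,\\[2pt]
\psi(x)\to0\quad\mbox{as }|x|\to\infty,
\end{array}
\right.
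\end{equation}
with $N\ge1$, $\lambda<0$ and $1<p<q<\infty$. Solutions are weak solutions in $H^1=H^1(\R^N)$. A family \emph{bifurcates from the origin} in a space $Y$ if it consists of a nonzero solution $\psi_\lambda$ for every $\lambda$ in some interval $(\lambda_0,0)$, and $\psi_\lambda\to0$ in $Y$ as $\lambda\to0$.

Fix $A>0$ and put $\sigma=2(q-p)/(p-1)$. The hypotheses of \cite{BP} can be written as follows.

\begin{description}
\item[${\bf(a_1)}$] $a$ is continuous and $a-A\in L^1\cap L^\infty$.
\item[${\bf(a_2)}$] The integral of $a-A$ is not zero.
\item[${\bf(a_3)}$] $a$ is continuous and, for some $\gamma\in(0,N)$, the function $|x|^\gamma(a(x)-A)$ has a finite nonzero limit at infinity.
\item[${\bf(b_1)}$] $b$ is a continuous function in $L^\infty$.
\item[${\bf(b_2)}$] $b\in L^{2N/(N+2)}$ and, if $N\ge\sigma$, also $b\in L^\beta$ for some finite $\beta\ge1$ with $\beta(N-\sigma)<N$.
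\item[${\bf(b_3)}$] $b\in L^{2N/(N+2)}$ and, if $\gamma\ge\sigma$, also $b\in L^\beta$ for some finite $\beta\ge1$ with $\beta(\gamma-\sigma)<N$.
\end{description}

\noindent The next statement combines Theorems 1.1 and 1.2 of \cite{BP}.

\begin{Theorem}[Badiale--Pomponio]\label{th:BP}
Let $1<p<q<\infty$, with $q\le\frac{N+2}{N-2}$ if $N\ge3$. Assume either ${\bf(a_1)}$, ${\bf(a_2)}$, ${\bf(b_1)}$, ${\bf(b_2)}$, or ${\bf(a_3)}$, ${\bf(b_1)}$, ${\bf(b_3)}$. Then a family of solutions of \eqref{eq:main} bifurcates from the origin in $L^\infty$. When $p<1+4/N$, the same family bifurcates from the origin in $H^1$.
\end{Theorem}

Only one consequence of these hypotheses will be used. As in \cite{LL}, we say that a measurable function $h$ \emph{vanishes at infinity} if the set $\{|h|>\delta\}$ has finite measure for every $\delta>0$.

\begin{Theorem}\label{th:gen}
Let $1<p<q<\infty$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. If $a-A$ and $b$ are bounded and vanish at infinity, then the conclusions of Theorem \ref{th:BP} hold.
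\end{Theorem}

Theorem \ref{th:BP} is a special case. Indeed, under ${\bf(a_3)}$ the function $a-A$ is continuous and tends to zero. Under ${\bf(a_1)}$ it is bounded, and it vanishes at infinity by Chebyshev's inequality. The latter argument also applies to $b$, under either set of hypotheses.

\begin{Remark}
The finer hypotheses do give further information in \cite{BP}: they locate the solutions and, with more assumptions, show that they form a curve. These complements are not part of Theorem \ref{th:BP}, and we do not treat them. We have not been able to consult \cite{B}, so we claim no priority for the weaker hypotheses of Theorem \ref{th:gen}.
\end{Remark}

As in \cite{AB} and \cite{BP}, the substitution
\begin{equation}\label{eq:scale}
\lambda=-\e^2,\qquad \psi(x)=\e^{2/(p-1)}u(\e x),\qquad \e>0,
\end{equation}
turns the equation in \eqref{eq:main} into
\begin{equation}\label{eq:resc}
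-\Delta u+u=a(x/\e)|u|^{p-1}u+\e^\sigma b(x/\e)|u|^{q-1}u .
\end{equation}
One looks for $u$ near a translate $z_\theta$, $\theta\in\R^N$, of the ground state of the limit equation. In \cite{BP} a Lyapunov--Schmidt reduction leads to a function of $\theta$, and most of the work goes into its expansion as $\e\to0$. We also arrive at a function of $\theta$, but we make three changes.

First, we do not expand this function. For fixed $\e$ it has a limit as $|\theta|\to\infty$, so it has a critical point. This idea comes from the study of $-\Delta u+u=(1+\e h(x))u^p$ by Ambrosetti, Garcia Azorero and Peral \cite{AGP}; see also \cite[Chapter 4]{AM}.

Second, we replace the reduction used in all these works by a penalty. We add to the energy the term $\frac12\sum_i(u|\partial_iz_\theta)^2$ and treat $u$ and $\theta$ as free variables. There is then no projected equation, and no estimate on the $\theta$-derivative of the correction is needed. The penalty is a variational form of Schmidt's classical device of making a Fredholm operator invertible by a finite rank term \cite{VT}. It is analogous to a gauge-fixing term in field theory.

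Third, we work in $H^1\cap L^\infty$. The size of $q$ then plays no role, and the convergence in $L^\infty$ needs no separate regularity argument.

Section 2 contains the penalty argument for a general perturbation. In Section 3 we check its hypotheses by a single estimate and deduce Theorem \ref{th:gen}.

\bigskip
\noindent{\bf Notation}

\begin{itemize}
\item $|\cdot|_s$ is the norm of $L^s=L^s(\R^N)$, and $(u|v)=\int(\nabla u\cdot\nabla v+uv)$ is the scalar product of $H^1$.
\item $X$ is the Banach space $H^1\cap L^\infty$, with $\|u\|=(u|u)^{1/2}+|u|_\infty$. Thus $|u|_s\le\|u\|$ for $2\le s\le\infty$. The operator norm on $X$ is also written $\|\cdot\|$.
\item A functional $G:X\to\R$ is \emph{regular} if it is Fr\'echet differentiable and $DG(u)[v]=(G'(u)|v)$ for some $C^1$ map $G':X\to X$. The differential of $G'$ at $u$ is $G''(u)$.
\item $r=N+1$, and $C$ stands for various positive constants.
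\end{itemize}

\section{Critical points of penalized functionals}

Let $K=(1-\Delta)^{-1}$, so that $(Kg|v)=\int gv$ for $g\in L^2$ and $v\in H^1$. This operator is the convolution with the Bessel kernel, which belongs to $L^{r/(r-1)}$ (see \cite[Theorem 6.23]{LL}). Hence, for $g\in L^2\cap L^r$,
\begin{equation}\label{eq:K1}
\|Kg\|\le C(|g|_2+|g|_r),\qquad Kg(x)\to0\quad\mbox{as }|x|\to\infty .
\end{equation}
By H\"older's inequality it follows that, for $v\in X$,
\begin{equation}\label{eq:K2}
\|K(hv)\|\le C|h|_s\|v\|\qquad\mbox{both for }s=r\mbox{ and for }s=\infty .
\end{equation}

\begin{Lemma}\label{le:power}
Let $h\in L^\infty$ and $m>1$. The functional $P(u)=\frac1{m+1}\int h|u|^{m+1}$ is regular, with
\[
P'(u)=K(h|u|^{m-1}u),\qquad P''(u)v=mK(h|u|^{m-1}v).
\]
On bounded subsets of $X$, $P'$ is bounded and $P''$ is uniformly continuous.
\end{Lemma}

\begin{proof}
Let $u,v$ range in a bounded set. Taylor's formula gives $P(u+v)-P(u)=\int h|u|^{m-1}uv+O(|v|_2^2)$, whence the formula for $P'$. Next,
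\[
P'(u+v)-P'(u)-mK(h|u|^{m-1}v)=mK(h\omega v),
\]
where $\omega=\int_0^1(|u+tv|^{m-1}-|u|^{m-1})\,dt$. The function $|\cdot|^{m-1}$ is uniformly continuous on bounded intervals, so $|\omega|_\infty\to0$ as $\|v\|\to0$. Now \eqref{eq:K2} with $s=\infty$ gives the formula for $P''$. It also gives $\|P'(u)\|\le C\|u\|^m$ and $\|P''(u)-P''(v)\|\le C\,\big||u|^{m-1}-|v|^{m-1}\big|_\infty$, which prove the rest.
\end{proof}

From now on $p>1$ and $(N-2)p<N+2$. The unperturbed functional is
\[
f_0(u)=\frac12(u|u)-\frac A{p+1}\int|u|^{p+1}.
\]
Like \cite{BP}, we take from the literature the classical properties of its ground state. They concern only the equation with constant coefficients.

\begin{description}
\item[${\bf(Z_1)}$] The equation $-\Delta z+z=Az^p$ has a positive radial solution $z_0$, the ground state, which decays exponentially and lies in $W^{3,s}(\R^N)$ for all $2\le s<\infty$. See \cite{BL} and \cite[Section 8.1]{C}.
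\item[${\bf(Z_2)}$] The solutions $v\in H^1$ of $-\Delta v+v=pAz_0^{p-1}v$ are exactly the linear combinations of $\partial_1z_0,\dots,\partial_Nz_0$. See \cite{W} and \cite{K}; a short proof for all $N\ge1$ is in \cite[Lemma 2.1]{CGNT}.
\end{description}

Put $z_\theta=z_0(\cdot+\theta)$, so that $f_0'(z_\theta)=0$. Since $H^1\cap W^{1,r}$ embeds in $X$, property ${\bf(Z_1)}$ shows that $\theta\mapsto z_\theta$ is a $C^2$ map from $\R^N$ to $X$. By radial symmetry, $(\partial_iz_\theta|\partial_jz_\theta)=\kappa\delta_{ij}$ with a constant $\kappa>0$. Differentiating the constant $(z_\theta|z_\theta)$ twice, we find
\begin{equation}\label{eq:orth}
(z_\theta|\partial_iz_\theta)=0,\qquad (z_\theta|\partial_{ij}z_\theta)=-\kappa\delta_{ij}.
\end{equation}
We measure the size of a regular functional $G$ on the ball $B=\{u\in X:\|u\|\le\|z_0\|+1\}$, by
\[
\eta(G)=\sup_{u\in B}\big(\|G'(u)\|+\|G''(u)\|\big).
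\]

\begin{Theorem}\label{th:pen}
There are $\eta_0,M>0$, depending only on $N,p,A$, with the following property. Let $G$ be regular, with $\eta(G)\le\eta_0$ and
\begin{equation}\label{eq:decay}
|G(z_\theta)|+\|G'(z_\theta)\|\to0\qquad\mbox{as }|\theta|\to\infty .
\end{equation}
Then there are $u\in X$ and $\theta\in\R^N$ such that
\[
f_0'(u)+G'(u)=0,\qquad \|u-z_\theta\|\le2M\eta(G).
\]
\end{Theorem}

\begin{proof}
On $X\times\R^N$ define the $C^1$ functional
\[
J(u,\theta)=f_0(u)+G(u)+\frac12\sum_{i=1}^N(u|\partial_iz_\theta)^2 .
\]
Its gradient with respect to $u$ is the $C^1$ map
\begin{equation}\label{eq:grad}
J'(u,\theta)=f_0'(u)+G'(u)+\sum_i(u|\partial_iz_\theta)\,\partial_iz_\theta .
\end{equation}
By \eqref{eq:orth}, $J(z_\theta,\theta)=f_0(z_0)+G(z_\theta)$ and $J'(z_\theta,\theta)=G'(z_\theta)$. We shall find a critical point of $J$ and show that the penalty is zero there.

\medskip
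{\bf Step 1.} \emph{The operators}
\[
L_\theta v=f_0''(z_\theta)v+\sum_i(v|\partial_iz_\theta)\,\partial_iz_\theta
\]
\emph{are invertible on $X$, and $M=\|L_\theta^{-1}\|$ does not depend on $\theta$.}

They are conjugate to one another by translations, which are isometries of $X$, so we may take $\theta=0$. We have $f_0''(z_0)v=v-pAK(z_0^{p-1}v)$. By Rellich's theorem, a bounded sequence $v_n$ in $X$ has a subsequence converging almost everywhere. Along it, $z_0^{p-1}v_n$ converges in $L^2\cap L^r$ by dominated convergence. By \eqref{eq:K1}, $L_0$ is therefore a compact perturbation of the identity, and it suffices to prove that it is injective.

Let $L_0v=0$. The operator $f_0''(z_0)$ is symmetric for $(\cdot|\cdot)$ and annihilates each $\partial_jz_0$. Hence $0=(L_0v|\partial_jz_0)=\kappa(v|\partial_jz_0)$ for all $j$, and so $f_0''(z_0)v=0$. By ${\bf(Z_2)}$, $v$ lies in the span of the $\partial_jz_0$. It is also orthogonal to them, so $v=0$.

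\medskip
{\bf Step 2.} \emph{If $\eta_0$ is small, there is a $C^1$ map $\theta\mapsto u_\theta\in B$ such that}
\begin{equation}\label{eq:est}
J'(u_\theta,\theta)=0,\qquad \|u_\theta-z_\theta\|\le2M\|G'(z_\theta)\| .
\end{equation}

Let $B_\theta$ be the closed ball in $X$ with centre $z_\theta$ and radius $\rho$. By Lemma \ref{le:power} we can fix $\rho\in(0,1]$, independent of $\theta$, so that $\|f_0''(u)-f_0''(z_\theta)\|\le1/(4M)$ on $B_\theta$. Require $\eta_0\le\rho/(4M)$. On $B_\theta$ the map $T(u)=u-L_\theta^{-1}J'(u,\theta)$ satisfies
\begin{gather*}
\|DT(u)\|=\big\|L_\theta^{-1}\big(f_0''(u)-f_0''(z_\theta)+G''(u)\big)\big\|\le\tfrac12,\\
\|T(z_\theta)-z_\theta\|\le M\|G'(z_\theta)\|\le\rho/4 .
\end{gather*}
Thus $T$ is a contraction of $B_\theta$ into itself. Its fixed point $u_\theta$ is the only zero of $J'(\cdot,\theta)$ in $B_\theta$. It satisfies \eqref{eq:est}, so it is interior to $B_\theta$. Moreover $D_uJ'(u_\theta,\theta)=L_\theta(I-DT(u_\theta))$ is invertible. By the implicit function theorem and the uniqueness of the zero, $u_\theta$ is a $C^1$ function of $\theta$.

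\medskip
{\bf Step 3.} \emph{The function $\Phi(\theta)=J(u_\theta,\theta)$ has a critical point.}

Since $J'$ is bounded on $B\times\R^N$, \eqref{eq:est} and \eqref{eq:decay} give
\[
|\Phi(\theta)-f_0(z_0)|\le|G(z_\theta)|+C\|u_\theta-z_\theta\|\to0\qquad\mbox{as }|\theta|\to\infty .
\]
So $\Phi$ is a $C^1$ function on $\R^N$ with a finite limit at infinity. It therefore attains its maximum or its minimum.

\medskip
{\bf Step 4.} \emph{If $\eta_0$ is small, the penalty vanishes at every critical point $\theta$ of $\Phi$.}

As $J'(u_\theta,\theta)=0$, the chain rule gives
\[
0=\partial_j\Phi(\theta)=\frac{\partial J}{\partial\theta_j}(u_\theta,\theta)=\sum_i(u_\theta|\partial_{ij}z_\theta)\,(u_\theta|\partial_iz_\theta),\qquad j=1,\dots,N .
\]
By \eqref{eq:orth} and \eqref{eq:est},
\[
|(u_\theta|\partial_{ij}z_\theta)+\kappa\delta_{ij}|\le2M\eta_0\|\partial_{ij}z_0\| .
\]
We take $\eta_0$ so small that the right side is less than $\kappa/N$ for all $i,j$. The matrix with entries $(u_\theta|\partial_{ij}z_\theta)$ is then invertible, and so $(u_\theta|\partial_iz_\theta)=0$ for every $i$. By \eqref{eq:grad} and \eqref{eq:est}, the function $u=u_\theta$ has the required properties.
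\end{proof}

\section{The bifurcation result}

One estimate gives both hypotheses of Theorem \ref{th:pen}, for both perturbation terms of \eqref{eq:resc}.

\begin{Lemma}\label{le:small}
Let $h$ be bounded and vanish at infinity, let $m>1$, and set
\[
P_\e(u)=\frac1{m+1}\int h(x/\e)|u|^{m+1}\,dx .
\]
Then $\eta(P_\e)\to0$ as $\e\to0$, and $P_\e$ satisfies \eqref{eq:decay} for each fixed $\e>0$.
\end{Lemma}

\begin{proof}
Given $\delta>0$, the set $S=\{|h|>\delta\}$ has finite measure $|S|$. Split $h(x/\e)|u|^{m-1}$ into its parts outside and inside $\e S$. Apply \eqref{eq:K2} with $s=\infty$ to the first part and with $s=r$ to the second. For $u\in B$ this gives
\[
\|P_\e''(u)\|\le C\delta+C\Big(\int_{\e S}|u|^{(m-1)r}\Big)^{1/r},
\]
with $C$ independent of $\e$, $\delta$ and $u$. A bound of the same form holds for $\|P_\e'(u)\|$ and $|P_\e(u)|$, because $mP_\e'(u)=P_\e''(u)u$ and $(m+1)P_\e(u)=(P_\e'(u)|u)$.

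The integral is at most $C\e^N|S|$, so it tends to zero as $\e\to0$, uniformly on $B$. For fixed $\e$ and $u=z_\theta$, it tends to zero as $|\theta|\to\infty$, by dominated convergence on the set $\e S$ of finite measure. Since $\delta$ is arbitrary, both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Set
\[
G_\e(u)=-\frac1{p+1}\int\big(a(x/\e)-A\big)|u|^{p+1}\,dx-\frac{\e^\sigma}{q+1}\int b(x/\e)|u|^{q+1}\,dx .
\]
By Lemmas \ref{le:power} and \ref{le:small}, $G_\e$ is regular and satisfies \eqref{eq:decay}, and $\eta(G_\e)\to0$ as $\e\to0$. For every small $\e>0$, Theorem \ref{th:pen} provides $u_\e\in X$ and $\theta_\e\in\R^N$ such that
\[
u_\e=K\Big(a(x/\e)|u_\e|^{p-1}u_\e+\e^\sigma b(x/\e)|u_\e|^{q-1}u_\e\Big),
\]
and $\|u_\e-z_{\theta_\e}\|\to0$ as $\e\to0$. In particular, for small $\e$ the $u_\e$ are nonzero and bounded in $X$. The argument of $K$ lies in $L^2\cap L^\infty$. So $u_\e$ is a weak solution of \eqref{eq:resc} in $H^1$, and it tends to zero at infinity by \eqref{eq:K1}.

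Through \eqref{eq:scale} we obtain a nonzero solution $\psi_\lambda$ of \eqref{eq:main} for every $\lambda=-\e^2<0$ close to zero. It satisfies
\[
|\psi_\lambda|_\infty=\e^{\frac2{p-1}}|u_\e|_\infty,\qquad
(\psi_\lambda|\psi_\lambda)=\e^{\frac4{p-1}-N}\big(|u_\e|_2^2+\e^2|\nabla u_\e|_2^2\big).
\]
As $\e\to0$, the first quantity always tends to zero, and the second does so when $p<1+4/N$. This proves Theorem \ref{th:gen}, and with it Theorem \ref{th:BP}.
\end{proof}

\begin{Remark}
Since $|u_\e|_2\to|z_0|_2$, the last formula also describes the remaining exponents, in agreement with \cite[Remark 1.3]{BP}. The $H^1$ norm of $\psi_\lambda$ tends to $|z_0|_2$ if $p=1+4/N$, and to infinity if $p>1+4/N$.
\end{Remark}

\end{document}
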